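\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{rules}{Rule}
\newcommand{\fr}[1]{\langle #1\rangle}

\title{A Tight Stabilization Bound for Influence Propagation\\ at Every Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider sequential majority and minority processes in which a node may change its color only when at least a $\frac{1+\lambda}{2}$ fraction of its edges are in conflict. Papp and Wattenhofer bounded their stabilization time by $O(n^{1+f(\lambda)+\epsilon})$ for an explicit function $f$, and gave a lower bound of $\Omega(n^{1+f(\lambda)-\epsilon})$ for $\lambda$ below about $0.476$ and for some further values. We prove that the worst-case stabilization time is $\Theta(n^{1+f(\lambda)})$ for every $\lambda\in(0,1)$, with no loss in the exponent and no logarithmic factor. For graphs with $m\ge n$ edges, the tight bound is $\Theta(n^{1-f(\lambda)}m^{f(\lambda)})$. For minority processes, the lower bound does not even need an adversary: we construct instances on which every order of the switches takes this long.
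\end{abstract}

\section{Introduction}

A basic way to model influence in a network is to give each node a color, and to let it revise this color in response to its neighbors. In a \emph{majority process}, nodes try to agree with their neighbors, as people do when adopting an opinion. In a \emph{minority process}, they try to disagree, as transmitters do when choosing a frequency. In both cases, an edge whose endpoints are not in the desired relation is called a conflict.

We are interested in how long these processes can run in the sequential model, where the nodes switch one at a time. If any improvement justifies a switch, then the answer on $n$ nodes is $\Theta(n^2)$. Under \emph{proportional switching}, a node only moves when at least a $\frac{1+\lambda}{2}$ fraction of its edges are conflicts, for a fixed $\lambda\in(0,1)$. Papp and Wattenhofer~\cite{prop} discovered that the relevant exponent is then given by
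\begin{equation}\label{eq:f}
f(\lambda)=\max_{\varphi\in(0,\frac{1-\lambda}{2}]}\ \frac{\log\frac{1-\varphi}{\lambda+\varphi}}{\log\frac{1-\varphi}{\varphi}}.
\end{equation}
They proved an upper bound of $O(n^{1+f(\lambda)+\epsilon})$ for all $\epsilon>0$. Their lower bound of $\Omega(n^{1+f(\lambda)-\epsilon})$ relies on a combinatorial gadget, which they constructed for $\lambda$ below about $0.476$ and for certain larger values. The remaining thresholds were left open, with a polynomial gap between the bounds.

In this paper, we determine the stabilization time up to a constant factor. For \emph{every} $\lambda\in(0,1)$ and for both processes, the worst case is
\[
\Theta\bigl(n^{1+f(\lambda)}\bigr).
\]
More generally, it is $\Theta(n^{1-f(\lambda)}m^{f(\lambda)})$ on graphs with at most $m$ edges, and $\Theta(n\Delta^{f(\lambda)})$ on graphs of maximum degree at most $\Delta$ (Corollary~\ref{cor:tight}).

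These bounds refer to an adversary who chooses the order of the switches. We also show that for minority processes, this assumption can be dropped: the same bounds hold when the order is chosen to finish as early as possible (Theorem~\ref{thm:ben}). For majority processes, such an order is known to need only $O(n)$ steps. Finally, we note that the upper bound has no analogue in the synchronous model, where almost quadratically many rounds are possible for every $\lambda$ (Proposition~\ref{prop:sync}).

\section{Related Work}

The study of the long-term behavior of these processes goes back at least to Goles and Olivos~\cite{goles}. For the basic rule, where any improvement suffices, Frischknecht, Keller and Wattenhofer~\cite{majority} showed that majority processes take $\Theta(n^2)$ steps with an adversarial order and $\Theta(n)$ steps with a benevolent order, and that they can take $\Omega(n^2/\log^2 n)$ synchronous rounds. For minority processes under this rule, Papp and Wattenhofer~\cite{minority} proved lower bounds of $\Omega(n^2)$ for an adversarial order and $\Omega(n^{2-\epsilon})$ for a benevolent one. In weighted graphs, both processes can last exponentially long~\cite{majorityW,minorityW}.

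The closest work to ours is~\cite{prop}. Besides the bounds above, it proves $\widetilde\Omega(n^{4/3})$ for $\lambda=\frac13$, where $f(\lambda)=\frac13$. For arbitrary $\lambda$, it proves $\Omega(n^{1+\widehat f(\lambda)-\epsilon})$, where $\widehat f<f$ is obtained by adding $\log\frac{1+\lambda}{1-\lambda}$ to the denominator in~\eqref{eq:f}. A later paper~\cite{random} applies the construction of~\cite{prop} to random initial colorings. We are not aware of a subsequent improvement of the worst-case bounds, or of a superlinear lower bound for a benevolent order under proportional switching in unweighted graphs.

Several of our ingredients come from these papers. From~\cite{prop} we take the function $f$, the accounting of conflicts along edges, the use of the exponent $1/f$ in a potential, and the plan of a graph whose levels have decreasing degrees and increasing numbers of switches. Control sequences, and the use of two oppositely colored copies of a gadget, appear in~\cite{minorityW,prop}. From~\cite{minority} we take fixed nodes, relay chains, and the idea of leaving a benevolent player only one way to continue. Weighting the conflicts is also a known way to bound the switches of individual nodes, see e.g.~\cite{tamuz}. The main new tools here are a truncated weight in the upper bound, and the phase functions that replace the gadget of~\cite{prop} in the lower bound.

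\section{Model and Notation}

\subsection{Preliminaries}

Graphs are simple, undirected and unweighted, with $n$ nodes and $m$ edges. We write $N(v)$ and $\deg(v)$ for the neighborhood and the degree of $v$. A \emph{state} assigns each node a color, $+1$ (black) or $-1$ (white). An edge is a \emph{conflict} if its endpoints have different colors (in a majority process) or the same color (in a minority process).

Each conflict at $v$ contributes $+1$ to the \emph{surplus} $B(v)$, and each other edge at $v$ contributes $-1$. Thus $B(v)$ has the parity of $\deg(v)$, and \emph{switching} $v$, i.e.\ inverting its color, lowers the total number of conflicts by $B(v)$. In a bipartite graph, inverting the colors on one side turns majority conflicts into minority conflicts and vice versa.

We write $x_+=\max\{x,0\}$ and $\fr{x}=x-\lfloor x\rfloor$. The parameter $\lambda\in(0,1)$ is fixed, we abbreviate $f=f(\lambda)$, and all implicit constants depend only on $\lambda$.

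\subsection{Model and switching rule}

\begin{rules}[Proportional switching]
A non-isolated node $v$ is switchable if $B(v)\ge\lambda\deg(v)$.
\end{rules}

Isolated nodes never switch. In each step of a process, one switchable node switches, and the \emph{stabilization time} is the number of steps until no node is switchable. In the \emph{adversarial} model, the order of the switches is chosen to maximize this number, and in the \emph{benevolent} model, to minimize it. In both models, we take the worst case over all graphs and initial states.

\subsection{On the function $f$}

We use $f$ only through the following reformulation. Let $p=1/f$ and
\[
\psi_r(z)=\lambda-z+(1+\lambda)z^r .
\]

\begin{lemma}\label{lem:f}
We have $0<f<1$, and $\psi_p\ge0$ on $[0,1]$. Moreover, there is a $\mu\in(\lambda,1)$ such that $\sigma:=\frac{\mu-\lambda}{1+\lambda}$ satisfies $\sigma^f=\mu$.
\end{lemma}

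\begin{proof}
The substitution $z=\frac{\lambda+\varphi}{1-\varphi}$ maps $(0,\frac{1-\lambda}2]$ onto $(\lambda,1]$, and turns $\frac{\varphi}{1-\varphi}$ into $w(z)=\frac{z-\lambda}{1+\lambda}$. Hence $f$ is the maximum of $\log z/\log w(z)$ on $(\lambda,1]$. For $z\in(\lambda,1)$ we have $0<w(z)<z<1$, so the quotient lies in $(0,1)$. It is continuous and tends to $0$ at both ends, so the maximum is attained at some $\mu\in(\lambda,1)$. This gives $0<f<1$ and $w(\mu)^f=\mu$. It also gives $z^p\ge w(z)$, i.e.\ $\psi_p(z)\ge0$, for $z\in(\lambda,1]$. For $z\le\lambda$, this inequality is trivial.
\end{proof}

We keep $\mu$ and $\sigma$ fixed for the rest of the paper.

\section{Intuition behind the proofs}

This section is informal. Suppose that a node has $U$ upper and $D$ lower neighbors, and that a $\frac{1+\mu}{2}$ fraction of the upper ones are in conflict with it. Its surplus is then at least $\mu U-D$, so it is switchable whenever $D\le\sigma U$. To bring it into the same situation again, only a $\mu$ fraction of its upper neighbors have to switch. This is the mechanism of~\cite{prop}: each new level has $\sigma$ times as many edges as the previous one, and its nodes switch $1/\mu$ times as often. Going from $n^2$ edges down to $n$ edges multiplies the number of switches per node by $n^f$.

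The difficulty is timing. An upper neighbor has to switch at moments that suit all of its lower neighbors, and they are in turn constrained by their own lower neighbors. We give each node a \emph{phase}, an increasing function of a real time parameter, and let the node switch whenever its phase is an integer. Ideally, the phase of an upper neighbor is a fixed function of the phase of the lower node. Taken literally, this would make the phase depend on an entire path to the bottom level, and there would be too many kinds of nodes. However, we can choose these functions to be contractions. Then only a constant number $h$ of steps of the path matter, and the kinds of nodes can be wired together as in a de Bruijn graph.

To lose only a constant factor over $\Theta(\log n)$ levels, we make all errors summable. On level $i$, we round $\mu$ to a fraction with denominator $q_i$, and we use about $n/q_i$ nodes. Here $q_i$ is constant at the top and at the bottom, and grows quadratically towards the middle.

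For the upper bound, we add up the gains of all switches, with a weight that depends on how often the node switches in total. Capping this weight at a suitable value isolates the switches beyond the cap, and bounds their number directly.

\section{Upper bound proof}

\subsection{Gains and weights}

Fix a process, and let $s(v)$ be the number of switches of $v$. For $u\in N(v)$, let $g(v,u)$ be the number of switches of $v$ that remove a conflict from the edge $uv$, minus the number that create one. Then
\begin{equation}\label{eq:gain}
\sum_{u\in N(v)}g(v,u)\ge\lambda\deg(v)s(v),\qquad g(u,v)+g(v,u)\le2,\qquad g(v,u)\ge-s(v).
\end{equation}
The first inequality is the switching rule, summed over the switches of $v$. The left side of the second is the net decrease in the number of conflicts on one edge, so it is even at most $1$. The third is immediate.

We use nothing about the process except~\eqref{eq:gain}. The bound therefore holds for any number of colors, provided that each switch of $v$ lowers the number of conflicts by at least $\lambda\deg(v)$. It also covers the conflict propagation systems $(s,c)$ of~\cite{prop}, by taking $g(v,u)=c(u,v)-c(v,u)+1$.

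For an edge $e$, let $s_e^-\le s_e^+$ be the values of $s$ at its endpoints.

\begin{lemma}\label{lem:weight}
Let $W:[0,\infty)\to[0,\infty)$ be nondecreasing, and let
$F_W(x,y)=\lambda yW(y)+(1+\lambda)xW(x)-xW(y)$. Then
\[
\sum_e F_W(s_e^-,s_e^+)\le2\sum_e W(s_e^+).
\]
\end{lemma}

\begin{proof}
Multiply the first inequality of~\eqref{eq:gain} by $W(s(v))$, sum over $v$, and collect the terms by edges. Consider an edge $uv$ with $x=s(u)\le y=s(v)$. It contributes $\lambda xW(x)+\lambda yW(y)$ to the smaller side. To the larger side, it contributes
\begin{align*}
W(x)g(u,v)+W(y)g(v,u)&\le2W(y)-\bigl(W(y)-W(x)\bigr)g(u,v)\\
&\le2W(y)+\bigl(W(y)-W(x)\bigr)x .
\end{align*}
Rearranging gives the claim.
\end{proof}

A first application of the lemma controls its own error term.

\begin{lemma}\label{lem:moment}
We have $\sum_e(s_e^+)^{p-1}=O(m)$.
\end{lemma}

\begin{proof}
Let $r=\max\{1,p-1\}$, so $r<p$. Then $\psi_r>\psi_p\ge0$ on $(0,1)$, while $\psi_r(0)=\lambda$ and $\psi_r(1)=2\lambda$. Hence $\delta=\min_{[0,1]}\psi_r$ is positive.

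Take $W(x)=x^{r-1}$, with $0^0=1$. For $0\le x\le y$ and $y>0$, we have $F_W(x,y)=y^r\psi_r(x/y)\ge\delta y^r$, and $F_W(0,0)=0$. Also, $2y^{r-1}\le\frac\delta2y^r+2(4/\delta)^{r-1}$ for all $y\ge0$, as one sees by comparing $y$ to $4/\delta$. Lemma~\ref{lem:weight} thus gives $\sum_e(s_e^+)^r\le(4/\delta)^rm$. The claim follows, since the $s_e^+$ are integers and $0<p-1\le r$.
\end{proof}

\subsection{Bounding the number of switches}

\begin{lemma}\label{lem:tail}
Uniformly for all $X>0$, we have $\sum_v\deg(v)\,(s(v)-X)_+=O(mX^{1-p})$.
\end{lemma}

\begin{proof}
Take $W(x)=\min\{x,X\}^{p-1}$. For $0\le x\le y$ and $y>0$,
\[
F_W(x,y)=\begin{cases}
y^p\psi_p(x/y)&\text{if }y\le X,\\
X^p\psi_p(x/X)+\lambda X^{p-1}(y-X)&\text{if }x\le X<y,\\
\lambda X^{p-1}(x+y)&\text{if }X<x.
\end{cases}
\]
By Lemma~\ref{lem:f}, we get $F_W(x,y)\ge\lambda X^{p-1}(y-X)_+$ in each case, and this is also true for $x=y=0$. Lemmas~\ref{lem:weight} and~\ref{lem:moment} now yield
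\[
\lambda X^{p-1}\sum_e(s_e^+-X)_+\le2\sum_e(s_e^+)^{p-1}=O(m).
\]
Finally, $\sum_v\deg(v)(s(v)-X)_+\le2\sum_e(s_e^+-X)_+$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $\lambda\in(0,1)$, every majority or minority process on a graph with $n$ nodes and $m$ edges stabilizes in $O(n^{1-f}m^f)$ steps. In particular, it stabilizes in $O(n^{1+f})$ steps.
\end{theorem}

\begin{proof}
Assume $m\ge1$, and let $X=(m/n)^f$, so that $mX^{-p}=n$. Every node that switches has degree at least $1$. By Lemma~\ref{lem:tail},
\[
\sum_vs(v)\le nX+\sum_v\deg(v)(s(v)-X)_+=O(nX).\qedhere
\]
\end{proof}

\section{Lower bound construction}\label{sec:lower}

We describe a majority process on a graph with levels $0,\dots,L$, numbered from top to bottom. We first define the schedule, and then build a graph that can follow it.

\subsection{Parameters}

Let $\eta=\frac1{20}$ and $\kappa=1-\eta(1-\mu)<1$, and fix an integer $h\ge1$ with $4\kappa^h<\eta$. Given an integer $J\ge2$, define for $0\le j\le L+h$
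\[
q_j=\bigl(J+\min\{j,|L-j|\}\bigr)^2,\quad
\nu_j=\frac{\lceil(1-\mu)q_j/2\rceil}{q_j},\quad
\mu_j=1-2\nu_j,\quad
\sigma_j=\frac{\mu_j-\lambda}{1+\lambda}.
\]
Note that $\mu-2/q_j<\mu_j\le\mu$, that $\sum_j1/q_j\le3/(J-1)$, and that consecutive values of $\sqrt{q_j}$ differ by at most $1$. We can therefore fix $J$, depending only on $\lambda$, such that for all $L$
\begin{equation}\label{eq:par}
\sum_j\frac1{q_j}\le1,\qquad(\mu_j-\lambda)q_j\ge24,\qquad\prod_j\frac{\sigma_j}{\sigma}\ge\frac12,\qquad q_j\le2q_{j'}\ \text{ if }|j-j'|\le h+1 .
\end{equation}
In particular, $0<\nu_j<\frac12$. Let $\omega_i=(\mu_0\cdots\mu_{i-1})^{-1}$, with $\omega_0=1$. Since $\sigma_j/\sigma\le\mu_j/\mu\le1$, we have $\mu^{-i}\le\omega_i\le2\mu^{-i}$. From now on, $L$ is assumed to be sufficiently large.

\subsection{Control sequences for every $\lambda$}

Let $Z_j=\{0,\frac1{q_j},\dots,\frac{q_j-1}{q_j}\}$. For $\theta\in Z_j$ and $k\in\mathbb Z$, define
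\[
C_{j,\theta}(k)=k-\lfloor\nu_jk+\theta\rfloor-\lfloor\nu_j(k+1)+\theta\rfloor .
\]
This will count the switches of an upper neighbor at the moment when a node makes its switch number $k$.

\begin{lemma}\label{lem:control}
For every $k\in\mathbb Z$, the following hold.
\begin{enumerate}
\item[(a)] $C_{j,\theta}(k)-C_{j,\theta}(k-1)\in\{0,1\}$. If this difference is $1$, then $C_{j,\theta}(k)\equiv k\pmod2$.
\item[(b)] $|C_{j,\theta}(k)-\mu_jk|\le3$.
\item[(c)] We have $C_{j,\theta}(k)\equiv k\pmod 2$ for exactly a $\frac{1+\mu_j}2$ fraction of the $\theta\in Z_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\nu=\nu_j$. The difference in (a) equals $1-\lfloor\nu(k+1)+\theta\rfloor+\lfloor\nu(k-1)+\theta\rfloor$, which is $0$ or $1$ because $0<2\nu<1$. If it is $1$, then these two floors coincide, and hence also equal $\lfloor\nu k+\theta\rfloor$. Then $k-C_{j,\theta}(k)$ is even.

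For (b), note that $C_{j,\theta}(k)-\mu_jk=\fr{\nu k+\theta}+\fr{\nu(k+1)+\theta}-2\theta-\nu$.

For (c), $k-C_{j,\theta}(k)$ is even exactly when $\fr{\nu k+\theta}<1-\nu$. As $\nu q_j$ is an integer, the map $\theta\mapsto\fr{\nu k+\theta}$ permutes $Z_j$, and exactly a $1-\nu=\frac{1+\mu_j}2$ fraction of $Z_j$ lies below $1-\nu$.
\end{proof}

We turn each control sequence into a contraction by mixing in a small linear term. Let $H_{j,\theta}:\mathbb R\to\mathbb R$ be linear between consecutive integers, with
\[
H_{j,\theta}(k)=(1-\eta)\,C_{j,\theta}(k)+\eta\mu_jk+4\eta\qquad(k\in\mathbb Z).
\]
Its slope on $[k-1,k]$ is $1-\eta+\eta\mu_j$ if $C_{j,\theta}$ increases there, and $\eta\mu_j$ otherwise. So $H_{j,\theta}$ is an increasing bijection with Lipschitz constant at most $\kappa$. By Lemma~\ref{lem:control}(b), for $k\in\mathbb Z$ and $x\in\mathbb R$,
\begin{equation}\label{eq:H}
\eta\le H_{j,\theta}(k)-C_{j,\theta}(k)\le7\eta,\qquad|H_{j,\theta}(x)-\mu_jx|\le4 .
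\end{equation}

\subsection{Types and phases}

A \emph{type} on level $i$ is a tuple $\tau=(\theta_i,\dots,\theta_{i+h-1})\in Z_i\times\dots\times Z_{i+h-1}$. Level $i$ has $Q_i=q_i\cdots q_{i+h-1}$ types. We call $\tau$ a \emph{parent} of each type $\tau'=(\theta_{i+1},\dots,\theta_{i+h})$ on level $i+1$ that agrees with it in the shared coordinates, and we call $\tau'$ a \emph{child} of $\tau$. So $\tau'$ has $q_i$ parents, one for each $\theta_i\in Z_i$, and $\tau$ has $q_{i+h}$ children if $i<L$.

The \emph{phase} of $\tau$ is the increasing continuous bijection $\Phi_\tau:\mathbb R\to\mathbb R$ given by
\[
\Phi_\tau(t)=H_{i,\theta_i}\circ H_{i+1,\theta_{i+1}}\circ\dots\circ H_{i+h-1,\theta_{i+h-1}}(\omega_{i+h}\,t).
\]
At time $t$, the color of $\tau$ is $(-1)^{\lfloor\Phi_\tau(t)\rfloor}$. Thus $\tau$ \emph{switches} at the times when its phase is an integer.

\begin{lemma}\label{lem:phase}
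Let $\tau$ be a type on level $i$, with first coordinate $\theta$. For all $t$, we have $|\Phi_\tau(t)-\omega_it|\le4h$. For each child $\tau'$ of $\tau$, we also have
\[
\bigl|\Phi_\tau(t)-H_{i,\theta}(\Phi_{\tau'}(t))\bigr|<\eta .
\]
\end{lemma}

\begin{proof}
The first claim follows by applying~\eqref{eq:H} $h$ times, using $\mu_j\omega_{j+1}=\omega_j$ and $\mu_j<1$. The two quantities in the second claim are the values of the same composition of $h$ maps at the points $\omega_{i+h}t$ and $H_{i+h,\theta_{i+h}}(\omega_{i+h+1}t)$. These points are at distance at most $4$ by~\eqref{eq:H}. So the values differ by at most $4\kappa^h<\eta$.
\end{proof}

The next lemma describes the schedule. Between two switches of a type, first its children switch, and then its parents do. Parts (b) and (c) are only needed in Section~\ref{sec:ben}.

\begin{lemma}\label{lem:timing}
Let $\tau$ be a type on level $i$.
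\begin{enumerate}
\item[(a)] If $i\ge1$ and $\tau$ switches at time $t$, then no parent of $\tau$ switches at time $t$, and exactly a $\frac{1+\mu_{i-1}}2$ fraction of the parents have the color that $\tau$ switches to.
\item[(b)] If a parent of $\tau$ switches at time $t$, then $\fr{\Phi_\tau(t)}>\frac12$, and the parent switches to the color opposite to that of $\tau$.
\item[(c)] If a child of $\tau$ switches at time $t$, then $0<\fr{\Phi_\tau(t)}<\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any type $\pi$ with a child $\pi'$. Let $C$ and $H$ be the control sequence and the contraction that belong to the first coordinate of $\pi$. By~\eqref{eq:H} and Lemma~\ref{lem:phase},
\begin{equation}\label{eq:key}
\Phi_{\pi'}(t)=k\in\mathbb Z\quad\Longrightarrow\quad C(k)<\Phi_\pi(t)<C(k)+8\eta .
\end{equation}
As $8\eta<\frac12$, this proves (c). It also shows that at such a time, $\pi$ does not switch and has color $(-1)^{C(k)}$. Together with Lemma~\ref{lem:control}(c), this proves (a).

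For (b), suppose that $\Phi_\pi(t)=\ell\in\mathbb Z$. By~\eqref{eq:key}, we have $k-1<\Phi_{\pi'}(t)<k$ for some integer $k$. Applying~\eqref{eq:key} at the times when $\Phi_{\pi'}$ equals $k-1$ and $k$, we get $C(k-1)<\ell<C(k)+8\eta$. By Lemma~\ref{lem:control}(a), this forces $\ell=C(k)=C(k-1)+1$ and $\ell\equiv k\pmod2$. So $\pi$ switches to $(-1)^k$, while $\pi'$ has color $(-1)^{k-1}$. Moreover, $H$ has slope at least $1-\eta$ on $[k-1,k]$, and
\[
H(k)-H(\Phi_{\pi'}(t))<(\ell+7\eta)-(\ell-\eta)=8\eta .
\]
Hence $k-\Phi_{\pi'}(t)<\frac{8\eta}{1-\eta}=\frac8{19}<\frac12$.
\end{proof}

Level $0$ has no parents to make it switchable, so we use a period of time in which it stands still. It has $Q_0\le(J+h)^{2h}$ types, and by Lemma~\ref{lem:phase}, each of them switches at most $8h+2$ times in $[0,1]$. Hence there is a closed interval $I\subseteq[0,1]$ of length $\Omega(1)$ in which no type of level $0$ switches. We choose its endpoints such that no type at all switches there. Again by Lemma~\ref{lem:phase}, every type switches $O(\mu^{-L})$ times in $I$, and every type of level $L$ switches $\Omega(\mu^{-L})$ times in $I$.

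\subsection{From types to a graph}

Let $M=\lceil c\,\sigma^{-L}\rceil$, where the constant $c\ge1$ is chosen below. By Lemma~\ref{lem:f}, $\mu^{-L}=\Theta(M^f)$. We replace each type on level $i$ by a \emph{group} of $a_i=\lfloor M/(q_iQ_i)\rfloor$ nodes. As $q_iQ_i$ is polynomial in $L$, we have $M\ge q_iQ_i$. So the size $n_i=Q_ia_i$ of level $i$ satisfies
\begin{equation}\label{eq:size}
\frac M{2q_i}\le n_i\le\frac M{q_i}.
\end{equation}
There are at most $M$ nodes in total by~\eqref{eq:par}, and $n_L\ge M/(2J^2)$.

We define the up-degrees $U_i$ from the bottom to the top. Let $E_{L+1}=0$. For $i=L,\dots,1$, let $U_i$ be the smallest multiple of $q_{i-1}$ with
\begin{equation}\label{eq:U}
\sigma_{i-1}U_i\ge\frac{E_{i+1}}{n_i}+3q_{i+h},
\end{equation}
and let $E_i=n_iU_i$ and $b_i=U_i/q_{i-1}$.

\begin{lemma}\label{lem:fit}
If the constant $c$ is large enough, then $b_i\le a_{i-1}$ for all $1\le i\le L$.
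\end{lemma}

\begin{proof}
By~\eqref{eq:par} and~\eqref{eq:size},
\[
E_i\le\frac{E_{i+1}}{\sigma_{i-1}}+n_i\Bigl(\frac{3q_{i+h}}{\sigma_{i-1}}+q_{i-1}\Bigr)\le\frac{E_{i+1}}{\sigma_{i-1}}+\frac{14M}\sigma .
\]
A product of $\ell$ factors $\sigma_j$ with distinct indices is at least $\sigma^\ell/2$, so $E_i\le\frac{28M}\sigma\sum_{\ell=0}^{L-i}\sigma^{-\ell}$. Since $n_iq_{i-1}\ge M/4$, we obtain $b_i\le c'\sigma^{i-L}$, with a constant $c'$ independent of $c$. On the other hand, $q_j\le(J+j)^2$ gives $a_{i-1}\ge\frac12c\,\sigma^{-L}(J+i+h)^{-2h-2}$. Therefore
\[
\frac{b_i}{a_{i-1}}\le\frac{2c'}c\,\sigma^i(J+i+h)^{2h+2}.
\]
As $\sigma<1$, the right side is at most $1$ for all $i$ once $c$ is large enough.
\end{proof}

We join each node on level $i\ge1$ to exactly $b_i$ nodes in each of its parent groups. Within a pair of groups, we assign these edges to the nodes of the parent group in cyclic order. By Lemma~\ref{lem:fit}, no multiple edges arise, and each node of the parent group receives at most $b_ia_i/a_{i-1}+1$ of them. Call the resulting graph $G_L$.

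A node $v$ on level $i\ge1$ has $U_i$ upper neighbors. Let $D(v)$ be the number of its lower neighbors. Then $D(v)=0$ if $i=L$, and otherwise
\[
D(v)\le q_{i+h}\Bigl(\frac{b_{i+1}a_{i+1}}{a_i}+1\Bigr)=\frac{E_{i+1}}{n_i}+q_{i+h}.
\]
In both cases,~\eqref{eq:U} gives
\begin{equation}\label{eq:slack}
D(v)+2q_{i+h}\le\sigma_{i-1}U_i .
\end{equation}

\begin{theorem}\label{thm:lower}
For every $\lambda\in(0,1)$, there are graphs on $n$ nodes on which a majority process, and also a minority process, can last for $\Omega(n^{1+f})$ steps.
\end{theorem}

\begin{proof}
Give each node of $G_L$ the color of its type at the start of $I$. Go through the switching times in $I$ in increasing order. At each of them, switch all nodes of the switching types, one by one.

Consider such a switch of a node $v$ on level $i$. We have $i\ge1$ by the choice of $I$. The upper neighbors of $v$ are evenly divided among its parent groups, so by Lemma~\ref{lem:timing}(a), they contribute exactly $\mu_{i-1}U_i$ to $B(v)$. By~\eqref{eq:slack}, $(1+\lambda)D(v)\le(\mu_{i-1}-\lambda)U_i$. Hence
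\[
B(v)\ge\mu_{i-1}U_i-D(v)\ge\lambda\bigl(U_i+D(v)\bigr),
\]
and the switch is allowed.

Level $L$ has $\Omega(M)$ nodes, each of which switches $\Omega(M^f)$ times. Given $n$, take the largest $L$ with $M\le n$, so that $M=\Theta(n)$, and add isolated nodes. For minority processes, invert the colors on the odd levels.
\end{proof}

\begin{corollary}\label{cor:tight}
Let $\lambda\in(0,1)$. In the adversarial model, the worst-case stabilization time of both majority and minority processes on $n$ nodes is $\Theta(n^{1+f})$. It is $\Theta(n\Delta^f)$ on graphs of maximum degree at most $\Delta$, for $1\le\Delta\le n$, and $\Theta(n^{1-f}m^f)$ on graphs with at most $m$ edges, for $n\le m\le n^2$.
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:upper}. For the lower bounds, take $\lfloor n/\Delta\rfloor$ disjoint copies of the construction on $\Delta$ nodes. If $\Delta$ is below a constant, take $\lfloor n/2\rfloor$ disjoint conflicting edges instead. Given $m$, use $\Delta=\lfloor m/n\rfloor$.
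\end{proof}

\section{Lower bound for a benevolent order}\label{sec:ben}

For majority processes, the argument of~\cite{majority} gives a short order under proportional switching as well. First switch white nodes as long as possible, and then switch black nodes as long as possible. In the second stage, white nodes only lose conflicts, so none of them becomes switchable, and the process ends within $2n$ steps.

For minority processes, we now extend $G_L$ so that the schedule of Section~\ref{sec:lower} is the only option. Throughout this section, conflicts are edges with equally colored endpoints.

\subsection{Forcing a sequence}

Consider a graph with an initial state, and a sequence $S_1,S_2,\dots$ of finitely many nonempty independent sets, called \emph{batches}. A \emph{planned state} arises by switching $S_1,\dots,S_{j-1}$ and then a proper, possibly empty, subset of $S_j$. The remaining nodes of $S_j$ are \emph{due} in this state. We call a node $v$ \emph{tuned} if there is a positive integer $\beta(v)\ge\lambda\deg(v)$ such that in every planned state, $B(v)=\beta(v)$ if $v$ is due, and $B(v)<\beta(v)$ otherwise.

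\begin{lemma}\label{lem:force}
Suppose that the graph has $n$ nodes, and that every node occurring in a batch is tuned. Then we can add $O(n)$ nodes such that every minority process takes at least $\sum_j|S_j|$ steps.
\end{lemma}

\begin{proof}
Set $\beta(v)=\deg(v)+2$ for the nodes that occur in no batch. Using parity for the other nodes, we see that $B(v)\le\beta(v)-2$ whenever $v$ is not due. Also, $\beta(v)\le n+1$ for all $v$.

Add a complete bipartite graph with a black side and a white side, each of size $\lceil(n+1)/\lambda\rceil$. Join each old node $v$ to $\lfloor(\beta(v)/\lambda-\deg(v))/2\rfloor$ nodes on each side. A new node has more non-conflicting new neighbors than it has old neighbors, so no new node ever switches. The new edges therefore leave $B(v)$ unchanged, and the new degree $d$ of $v$ satisfies $\beta(v)-2<\lambda d\le\beta(v)$. In every planned state, the switchable nodes are thus exactly the due nodes. By induction, every process runs through all the batches.
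\end{proof}

\subsection{Openers, closers and the clock}

Take two copies of $G_L$. At time $t$, the group of type $\tau$ on level $i$ is meant to have color $(-1)^{i+\lfloor\Phi_\tau(t)\rfloor}$ in the first copy, and the opposite color in the second. In each copy, the conflicts are then those of the majority process in Section~\ref{sec:lower}. The initial state is the one at the start of $I$. For a group $A$, let $\bar A$ be the group of the same type in the other copy.

For each group $A$ below level $0$, we add two nodes, both initially of the color opposite to $A$:
\begin{itemize}
\item the \emph{opener} $y_A$, joined to all of $A$ and to all nodes in the parent groups of $\bar A$;
\item the \emph{closer} $z_A$, joined to all of $A$.
\end{itemize}

An \emph{event} is a pair $(A,t)$, where the type of $A$ switches at time $t\in I$. Number the events in the order of time, breaking ties arbitrarily. Suppose that event $j$ switches the group $A$ to the color $c_j$. For this event, we add the following \emph{clock nodes}:
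\begin{itemize}
\item a set $R_j$ of two nodes of color $c_j$;
\item a node $u_j$ of color $-c_j$, joined to $R_j$ and to $y_A$;
\item a node $w_j$ of color $-c_j$, joined to $R_j$ and to $z_A$.
\end{itemize}
If there is a next event and $c_{j+1}=c_j$, we join $w_j$ to $R_{j+1}$. If $c_{j+1}=-c_j$, we instead add one more clock node $x_j$ of color $c_j$, joined to $w_j$ and to $R_{j+1}$.

Each clock node gets $K=\lceil10/(1-\lambda)\rceil$ pendant neighbors of its own initial color. If $A$ has an even number of events, then $y_A$ and $z_A$ each get one pendant neighbor with the initial color of $A$. Event $j$ is carried out by the batches
\[
R_j,\quad\{u_j\},\quad\{y_A\},\quad A,\quad\{z_A\},\quad\{w_j\},\quad\{x_j\}\ \text{(if present)}.
\]
Pendant nodes occur in no batch. Note that $y_A$ and $z_A$ have color $c_j$ just before event $j$.

There are $(\log M)^{O(1)}$ groups, and each has $O(M^f)$ events. Since $f<1$, we have added only $o(M)$ nodes to the two copies. Since $a_i\ge M/(\log M)^{O(1)}$, the number of events of any group is also $o(a_i)$, uniformly in $i$.

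\begin{lemma}\label{lem:tuned}
For large $L$, every node that occurs in a batch is tuned.
\end{lemma}

\begin{proof}
We assign to each planned state the time $t$ of the event to which the current batch belongs.

\smallskip\noindent\emph{Group nodes.}
Let $v$ be in a group $A$ of type $\tau$ on level $i\ge1$. Its lower neighbors now include $y_{\bar{A'}}$ for each child group $A'$ of $A$. This opener switches at the same times as $A'$, and has the color of $A'$ at all other times. Let $D$ be the new number of lower neighbors. Then $D\le D(v)+q_{i+h}$, so $D+2\le\sigma_{i-1}U_i$ by~\eqref{eq:slack}. Therefore
\[
\beta(v):=\mu_{i-1}U_i-D\ge\lambda(U_i+D+2)=\lambda\deg(v).
\]
Let $B_0$ be the contribution of the upper and lower neighbors to $B(v)$. We claim that $B_0\le\beta(v)$ in all planned states. There are three cases, in which we use that the colors of the types are defined for all real times.
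\begin{itemize}
\item Suppose that $\tau$ switches at time $t$, so that none of its parents and children do. Before $v$ switches, its upper neighbors contribute $\mu_{i-1}U_i$ by Lemma~\ref{lem:timing}(a). No lower neighbor is in conflict with $v$, by Lemma~\ref{lem:timing}(b) applied to the children. So $B_0=\beta(v)$ before the switch, and $B_0=-\beta(v)$ after it.
\item Suppose that $0<\fr{\Phi_\tau(t)}\le\frac12$. By Lemma~\ref{lem:timing}(b), no parent has switched since the last switch of $\tau$. So $B_0\le-\mu_{i-1}U_i+D=-\beta(v)$.
\item Suppose that $\fr{\Phi_\tau(t)}>\frac12$. By Lemma~\ref{lem:timing}(b) and (c), until the next switch of $\tau$ no child switches, and every switch of an upper neighbor increases $B_0$. So $B_0\le\beta(v)$ by the first case.
\end{itemize}
The nodes $y_A$ and $z_A$ together contribute $-2$, except between the switch of $y_A$ and the following switch of $z_A$, when they contribute $0$. In this period, $v$ is either due, with $B(v)=\beta(v)$, or it has already switched, with $B(v)=-\beta(v)$. Hence $v$ is tuned.

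\smallskip\noindent\emph{Openers.}
The colors $c_j$ alternate along the events of $A$. Hence the colors of the clock and pendant neighbors of $y_A$ sum to $-c_j$ before an event $j$ of $A$, and to $c_j$ once $u_j$ has switched. So these neighbors contribute $+1$ to $B(y_A)$ when $y_A$ is due, and $-1$ otherwise.

The opener has $U^*=q_{i-1}a_{i-1}$ upper neighbors, evenly divided among the parent groups of $\bar A$. As for a node of $\bar A$, they always contribute at most $\mu_{i-1}U^*$, with equality when $y_A$ is due. Let $\beta(y_A)=\mu_{i-1}U^*-a_i+1$. From the switch of $y_A$ until batch $A$ is complete, we have $B(y_A)\le-\mu_{i-1}U^*+a_i-1=-\beta(y_A)$. At all other times, $A$ contributes $-a_i$. So $B(y_A)=\beta(y_A)$ if $y_A$ is due, and $B(y_A)\le\beta(y_A)-2$ otherwise.

It remains to check the degree. By~\eqref{eq:par}, we have $a_i/a_{i-1}\le2q_{i-1}^2/(q_iq_{i+h-1})\le8$, and thus $(\mu_{i-1}-\lambda)U^*\ge24a_{i-1}\ge3a_i$. For large $L$, $\deg(y_A)\le U^*+2a_i$, and so $\beta(y_A)\ge\lambda\deg(y_A)$.

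\smallskip\noindent\emph{Closers.}
In the same way, the clock and pendant neighbors of $z_A$ contribute $-1$, except between the switch of $z_A$ and that of $w_j$. In that period they contribute $+1$, while $A$ contributes $-a_i$. The group $A$ contributes $a_i$ exactly when $z_A$ is due, and less otherwise. So we can take $\beta(z_A)=a_i-1$. This is at least $\lambda\deg(z_A)$ for large $L$, because $\deg(z_A)=a_i+o(a_i)$.

\smallskip\noindent\emph{Clock nodes.}
A clock node switches once, and has at most five neighbors besides its pendant ones. Let $\beta$ be its surplus when it is due. Then $\beta\ge K-5\ge\lambda(K+5)$, and after the switch the surplus is at most $5-K<0$. We only have to show that the surplus is below $\beta$ before the node becomes due. During that time, its neighbors later in the clock have not switched.

The nodes of $R_1$ are due from the start. A node of $R_j$ with $j>1$, or a node $x_j$, becomes due exactly when its predecessor in the clock switches, and this switch creates a conflict between them. The node $w_j$ becomes due at the first moment when both nodes of $R_j$ and the node $z_A$ are all in conflict with it. Finally, consider $u_j$. Each switch in $R_j$ increases $B(u_j)$ by $2$, and the color of $y_A$ affects $B(u_j)$ by only $2$. So $B(u_j)\le\beta-4+2$ before any node of $R_j$ has switched. From then on, $y_A$ keeps its color until $u_j$ has switched, so $B(u_j)=\beta-2$ after the first switch in $R_j$. After the second, $u_j$ is due.
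\end{proof}

\begin{theorem}\label{thm:ben}
For every $\lambda\in(0,1)$, there are graphs on $n$ nodes with an initial state from which every minority process takes $\Omega(n^{1+f})$ steps. For minority processes, all bounds of Corollary~\ref{cor:tight} also hold in the benevolent model.
\end{theorem}

\begin{proof}
The graph above has $O(M)$ nodes, and its batches contain $\Omega(M^{1+f})$ switches on level $L$ alone. Apply Lemmas~\ref{lem:tuned} and~\ref{lem:force}, and take the largest $L$ for which the result has at most $n$ nodes. In a disjoint union, every component has to stabilize, so the proof of Corollary~\ref{cor:tight} carries over.
\end{proof}

\appendix

\section{Discussion of the synchronous model}

In the synchronous model, all switchable nodes switch together in each round. For the resulting states $\gamma_0,\gamma_1,\dots$, the stabilization time is the smallest $t$ with $\gamma_{t+2}=\gamma_t$. We use the following theorem of~\cite{majority}: under the basic rule, where $v$ is switchable if $B(v)>0$, there are $n$-node graphs and initial states for which the synchronous majority process has stabilization time $\Omega(n^2/\log^2n)$.

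The reduction below shows that Theorem~\ref{thm:upper} does not extend to this model. We do not determine the exact order of the synchronous stabilization time.

\begin{proposition}\label{prop:sync}
For every $\lambda\in(0,1)$, synchronous majority and minority processes with proportional switching can have stabilization time $\Omega(n^2/\log^2n)$.
\end{proposition}

\begin{proof}
Let $(\gamma_t)$ be a synchronous majority process under the basic rule, on $n$ nodes. Let $N'(v)=N(v)$ if $\deg(v)$ is odd, and $N'(v)=N(v)\cup\{v\}$ otherwise. Then $d(v)=|N'(v)|$ is odd, and $\gamma_{t+1}(v)$ is the sign of $\sum_{u\in N'(v)}\gamma_t(u)$.

Create two nodes $v_0,v_1$ for each $v$, and join $u_0$ to $v_1$ whenever $u\in N'(v)$. Add a complete bipartite graph with a black side $O_0$ and a white side $O_1$, as well as a black clique and a white clique. Each of these four sets has size $P$, a sufficiently large constant multiple of $n$. Join $v_j$ to $a(v)=\lceil\lambda d(v)/(1-\lambda)\rceil$ nodes of $O_{1-j}$, so that $\lambda\deg(v_j)\le a(v)$. Then join $v_j$ to equally many nodes of both cliques, such that
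\[
a(v)-1<\lambda\deg(v_j)\le a(v)+1 .
\]
Initially, $v_0$ has color $\gamma_0(v)$ and $v_1$ is white. Under proportional switching and for large $P$, the cliques never switch, while $O_0$ and $O_1$ switch in every round. So $O_j$ is black after $t$ rounds exactly if $j\equiv t\pmod2$.

We claim that after $t$ rounds, $v_j$ has color $\gamma_t(v)$ if $j\equiv t\pmod 2$, and is white otherwise. Assume this for $t$. If $j\equiv t$, then all neighbors of $v_j$ outside the cliques are white. Its surplus is $a(v)+d(v)$ if it is black, and negative if it is white, so it is white after the next round. If $j\not\equiv t$, then $v_j$ is white with surplus $a(v)+\sum_{u\in N'(v)}\gamma_t(u)$. So it turns black exactly if $\gamma_{t+1}(v)=+1$. This proves the claim.

The new process has $O(n)$ nodes and stabilizes no earlier than $(\gamma_t)$. For minority processes, pass to the bipartite double cover of the new graph, on which the same majority process runs in both sides, and invert the colors on one side.
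\end{proof}

\end{document}
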